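# The Energy Density Can Be Negative Over All of Space in Four-Dimensional Spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct states of the massless, minimally coupled free scalar field whose energy density at one instant lies below any prescribed continuous function, at every point of space. They are Hadamard vectors in Fock space, and their mean energy can be arbitrarily small. Thus even the integral of the energy density over all space has no lower bound. We also determine how long such negative energy can last. For nonincreasing $\tau$, some Hadamard state has negative energy density throughout $|t|\le\tau(|\mathbf x|)$ if and only if $\int^\infty dr/\ln(2+r/\tau(r))$ converges. A similar criterion holds when the magnitude of the density is also prescribed.

## I. Introduction

The renormalized energy density $\rho$ of a quantum field can be negative, even when its classical counterpart is a sum of squares. Unlimited negative energy would open the way to wormholes, time machines and violations of the second law [1,2], so one wants to know which distributions of it can occur. The best understood restrictions are the worldline quantum inequalities [3–5]. For the massless, minimally coupled scalar field in four dimensions, and real sampling functions $g$,

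$$\int g(t)^2\rho(t,\mathbf x)\,dt\ \ge\ -\frac1{16\pi^2}\int g''(t)^2\,dt .\tag{1}$$

A density $-\rho_0$ can therefore persist at one place only for a time of order $\rho_0^{-1/4}$. Borde, Ford and Roman [6] began a program of finding the allowed spatial distributions.

It is usually also assumed that the integral of $\rho$ over all space is nonnegative, since it is identified with the mean energy $\langle H\rangle$. In two dimensions this is backed up by Flanagan's bound on spatial averages [7]. In four dimensions, Helfer [8] and Ford, Helfer and Roman [9] showed that averages over bounded regions have no lower bound. The states of Ref. [9] superpose the vacuum with pairs of particles of nearly opposite momenta. They form a sequence in which the density in a given bounded region tends to $-\infty$, while compensating positive energy lies outside it. The limit of the sequence is not a Hadamard state. The time dependence of these states was studied in Ref. [10], and the lack of spatial bounds remains an obstacle to semiclassical positive energy theorems [11].

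More is known for nonminimal coupling, where the classical density is already indefinite. Fewster and Osterbrink [12] made the density arbitrarily negative on any bounded spacetime region. Brown, Ottewill and Siklos [13] found a regular state of the conformally coupled field with negative density everywhere. As Page [14] describes it, that state lies outside the Fock space of the vacuum. Neither construction applies to minimal coupling.

In this paper we remove the restriction to bounded regions for the minimally coupled field, and find how long the negative energy can then last. We call a state Hadamard if its two-point function differs from that of the vacuum by a smooth function $W(x,x')$. Its energy density is $\rho=\frac12(\partial_t\partial_{t'}+\nabla\cdot\nabla')W$ at $x'=x$.

**(A)** *For every continuous function $D$ on $\mathbb R^3$ and every $\delta>0$, there is a Hadamard vector in Fock space, a superposition of the vacuum and a two-particle state, with $\langle H\rangle<\delta$ and $\rho(0,\mathbf x)\le-D(\mathbf x)$ for all $\mathbf x$.*

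To describe the duration, let $\tau(r)$ be positive and nonincreasing on $r\ge0$, and put

$$U_\tau=\{(t,\mathbf x):|t|\le\tau(|\mathbf x|)\},\qquad L(r)=\ln\Big(2+\frac r{\tau(r)}\Big),\qquad M(r)=\int_{|\mathbf x|<r}D\,d^3x .$$

Call $D$ *regular* if it is positive and continuous, and there is a constant $a$ such that $D(\mathbf x)\le aD(\mathbf x')$ whenever $|\mathbf x|,|\mathbf x'|\ge1$ and $\frac12\le|\mathbf x|/|\mathbf x'|\le2$. Every power of $\langle\mathbf x\rangle=(1+|\mathbf x|^2)^{1/2}$ is regular.

**(B)** *Let $D$ be regular. A Hadamard state with $\rho\le-\epsilon D$ throughout $U_\tau$, for some $\epsilon>0$, exists if and only if*

$$\sup_{r\ge1}\ M(r)\int_r^\infty\frac{ds}{L(s)}<\infty .\tag{2}$$

*The state can then be taken to be a superposition of the vacuum and a two-particle state. In particular:*

- *$\rho$ can be negative throughout $U_\tau$ if and only if $\int^\infty dr/L(r)<\infty$;*
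- *$\rho$ can lie below a negative constant throughout $U_\tau$ if and only if $\tau(r)\le e^{-cr^4}$ for some $c>0$ and all large $r$.*

Section II constructs the states, using the pair mechanism of Ref. [9]. Section III proves the opposite bound for all Hadamard states, whether or not they lie in Fock space. Both results are assembled in Sect. IV. We set $\hbar$ and the speed of light equal to one, and $C,c$ denote positive constants that may change from line to line.

## II. The Energy Density in a Class of Quantum States

### A. Characterization of the State

We use states

$$|\psi\rangle=N\Big[|0\rangle+\int d^3k\,d^3k'\,b(\mathbf k,\mathbf k')\,a^\dagger(\mathbf k)a^\dagger(\mathbf k')|0\rangle\Big],\qquad N=(1+2\|b\|^2)^{-1/2},\tag{3}$$

with $b$ symmetric and square integrable. The function $b$ will be a sum of blocks. Each block lowers the energy density in one spherical shell and raises it in the next.

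Fix smooth, nonnegative radial functions $\theta$ and $\theta^\flat$ of unit integral. Let $\theta$ be supported in $\frac12<|\mathbf x|<4$ and positive on $1\le|\mathbf x|\le2$. Let $\theta^\flat$ be supported in $|\mathbf x|<4$, positive on $|\mathbf x|\le2$, and constant near the origin. Put

$$f(\mathbf x)=\tfrac18\theta(\mathbf x/2)-\theta(\mathbf x).$$

For the *central* block, replace the last term by $\theta^\flat$. Let $Q(r)$ be the integral of $f$ over the ball of radius $r=|\mathbf x|$. For a unit vector $\mathbf e$, define

$$u_{ab}=-\frac{Q(r)}{8\pi r}(\delta_{ab}-\hat x_a\hat x_b),\qquad \beta(\mathbf x,\mathbf e)=3u_{aa}-\tfrac{15}2u_{ab}e_ae_b .$$

These functions are smooth and vanish for $r\ge8$. Except for the central block, they also vanish for $r\le\frac12$. Since $\partial_bu_{ab}=Q\hat x_a/(4\pi r^2)$, we have $\partial_a\partial_bu_{ab}=f$. The average of $(\delta_{ab}-e_ae_b)\beta$ over $\mathbf e$ is $u_{ab}$. Hence

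$$\int\frac{d\Omega_{\mathbf e}}{4\pi}\,\big[\nabla^2-(\mathbf e\cdot\nabla)^2\big]\beta=f .\tag{4}$$

We spread the frequencies over $n$ octaves. Fix $\eta_0\in C_0^\infty(1,2)$, nonnegative with unit integral, and set

$$\eta(\lambda)=\frac1n\sum_{s=n+1}^{2n}2^{-s}\eta_0(2^{-s}\lambda).$$

Then $\int\eta=1$, the support of $\eta$ lies in $[2^{n+1},2^{2n+1}]$, and $|\eta^{(l)}(\lambda)|\le C_l/(n\lambda^{1+l})$.

Write $\mathbf p=\mathbf k+\mathbf k'$ and $\boldsymbol\xi=(\mathbf k-\mathbf k')/2=\lambda\mathbf e$. Let $\chi$ be smooth and real, supported in the unit ball, and equal to one near the origin. A block is

$$\frac{\eta(\lambda)}{2\pi\lambda}\,\chi(\mathbf p/\lambda)\,\hat\beta(\mathbf p,\mathbf e),\qquad \hat\beta(\mathbf p,\mathbf e)=\int d^3y\,e^{-i\mathbf p\cdot\mathbf y}\beta(\mathbf y,\mathbf e).\tag{5}$$

It is symmetric in $\mathbf k,\mathbf k'$, and its norm is at most $Cn^{-1}2^{-n/2}$. On its support, $\omega=|\mathbf k|$ and $\omega'=|\mathbf k'|$ lie between $\lambda/2$ and $3\lambda/2$.

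Now choose $R>0$ and positive integers $n_j$, and let $R_j=2^jR$. Let $b_j$ be the block with $n=n_j$, taking the central one for $j=0$. We set

$$b(\mathbf k,\mathbf k')=\sum_{j\ge0}m_jR_j^4\,b_j(R_j\mathbf k,R_j\mathbf k').\tag{6}$$

Divide space into $\mathcal S_0=\{|\mathbf x|\le2R\}$ and $\mathcal S_i=\{R_i\le|\mathbf x|\le2R_i\}$ for $i\ge1$. Given a continuous $D>0$, define

$$D_i=R_i^3\sup_{\mathcal S_i}D,\qquad M_j=D_0+\dots+D_j,\qquad \kappa_j=R_j/n_j .$$

We impose two conditions:

$$\sum_{j\le i+2}M_j^2\kappa_j\le c_*M_i\quad\text{for all }i\ge0,\qquad\qquad \sum_jM_j2^{-n_j/2}\le c_*M_0 .\tag{7}$$

The coefficients $m_j$ will be positive and increasing, with $m_j\le KM_j$. They are fixed in Sect. II C, together with the absolute constants $K\ge1$ and $c_*\le1$.

The first condition gives $M_jR_j\le n_j$. The second then gives $\|b\|\le CK\sum_j2^{-n_j/2}\le CKc_*$. So the state is normalizable, and $N^2\ge\frac12$ if $c_*$ is small.

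### B. The Two-Point Function

Define the amplitude

$$A(x;\mathbf q)=\int d^3k\,\omega^{-1/2}\,b(\mathbf k,\mathbf q)\,e^{i\mathbf k\cdot\mathbf x-i\omega t}.$$

In the state (3) we have $\langle a(\mathbf k)a(\mathbf k')\rangle=2N^2b(\mathbf k,\mathbf k')$ and $\langle a^\dagger(\mathbf k)a(\mathbf k')\rangle=4N^2\int d^3q\,b^*(\mathbf k,\mathbf q)b(\mathbf k',\mathbf q)$. Therefore

$$W(x,x')=\frac{2N^2}{(2\pi)^3}\,\mathrm{Re}\int d^3q\,\Big[2A^*(x;\mathbf q)A(x';\mathbf q)+A(x;\mathbf q)\,|\mathbf q|^{-1/2}e^{i\mathbf q\cdot\mathbf x'-i|\mathbf q|t'}\Big].\tag{8}$$

For a single block, $A$ is smooth and supported in $2^n\le|\mathbf q|\le2^{2n+2}$. If the block is not central, then for every multi-index $\nu$ and every $l$, uniformly in $n$,

$$|\partial_x^\nu A(x;\mathbf q)|\le C_{\nu,l}\,|\mathbf q|^{-l}\qquad\text{for }|\mathbf x|\le\tfrac14,\ |t|\le\tfrac18 .\tag{9}$$

To see this, insert the integral for $\hat\beta$ and put $\mathbf k+\mathbf q=|\mathbf q|\mathbf z$. Up to a term independent of $\mathbf z$, the phase is

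$$|\mathbf q|\big[\mathbf z\cdot(\mathbf x-\mathbf y)-t|\mathbf z-\hat{\mathbf q}|\big].$$

Since $|\mathbf y|\ge\frac12$, the gradient of the bracket has length at least $\frac18$. The rest of the integrand is supported in $|\mathbf z|\le2$, $|\mathbf z-\hat{\mathbf q}|\ge\frac13$. Its $\mathbf z$-derivatives of all orders are bounded by constants times one fixed power of $|\mathbf q|$. Repeated integration by parts gives Eq. (9).

The $j$th term of Eq. (6) has amplitude $m_jR_j^{3/2}A_j(x/R_j;R_j\mathbf q)$. On any compact spacetime region, Eq. (9) applies to all but finitely many $j$. For those $j$, each $x$-derivative of this amplitude, multiplied by any nonnegative power of $|\mathbf q|$, has norm $O(M_j2^{-n_j})$ in both $L^2(d^3q)$ and $L^1(|\mathbf q|^{-1/2}d^3q)$. These bounds are summable by Eq. (7).

Thus the functions (8) for the partial sums converge locally uniformly with all derivatives. Their limit is the function $W$ of the full state, because the vectors converge in norm and contain at most two particles. The full state is therefore Hadamard.

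### C. The Energy Density

As in Ref. [9], write $\rho=N^2(\rho_1+\rho_2)$, where

$$\rho_1=\frac2{(2\pi)^3}\int d^3q\sum_{\mu=0}^3|\partial_\mu A|^2,$$

$$\rho_2=-\frac1{(2\pi)^3}\,\mathrm{Re}\int d^3\xi\,d^3p\,\sqrt{\omega\omega'}\,(1+\hat{\mathbf k}\cdot\hat{\mathbf k}')\,b\,e^{i\mathbf p\cdot\mathbf x-i(\omega+\omega')t}.$$

We first estimate these for one block, with $|t|\le\frac18$.

**The quadratic term.** In $\partial_\mu A$, integrate over $\mathbf p=\mathbf k+\mathbf q$. The factor multiplying $e^{i\mathbf p\cdot\mathbf x}$, and each of its $\mathbf p$-derivatives, is bounded by $Cn^{-1}|\mathbf q|^{-3/2}\langle\mathbf p\rangle^{-4}$. Hence $|\partial_\mu A|\le Cn^{-1}|\mathbf q|^{-3/2}\langle\mathbf x\rangle^{-3}$. The integral of $|\mathbf q|^{-3}$ over the support is $O(n)$. Together with Eq. (9), this gives

$$\rho_1\le\frac Cn\langle\mathbf x\rangle^{-6},\qquad\text{and}\qquad\rho_1\le C\,2^{-2n}\ \text{ for }|\mathbf x|\le\tfrac14\text{ if the block is not central}.\tag{10}$$

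**The linear term.** Put $\mathbf z=\mathbf p/\lambda$, and let $\mathbf z_\perp$ be its part orthogonal to $\mathbf e$. For $|\mathbf z|\le1$,

$$\sqrt{\omega\omega'}(1+\hat{\mathbf k}\cdot\hat{\mathbf k}')=\lambda\big[\tfrac12\mathbf z_\perp^2+O(|\mathbf z|^3)\big],\qquad \omega+\omega'-2\lambda=\lambda\,O(|\mathbf z|^2),$$

where the remainders are smooth functions of $\mathbf z$ and $\mathbf e$. It follows that

$$\sqrt{\omega\omega'}(1+\hat{\mathbf k}\cdot\hat{\mathbf k}')\,\chi(\mathbf z)\,e^{-i(\omega+\omega'-2\lambda)t}-\frac{\mathbf p_\perp^2}{2\lambda}$$

and each of its $\mathbf p$-derivatives are $O(\langle\mathbf p\rangle^4/\lambda^2)$, for all $\mathbf p$. The term $\mathbf p_\perp^2/2\lambda$ can be integrated exactly using Eq. (4). Since $\hat\beta$ is a Schwartz function of $\mathbf p$, the remainder contributes at most $C\langle\mathbf x\rangle^{-6}\int\eta\,d\lambda/\lambda$. Thus

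$$\rho_2=f(\mathbf x)\int\eta(\lambda)\cos(2\lambda t)\,d\lambda+O(2^{-n}\langle\mathbf x\rangle^{-6}).$$

For $|t|\le2^{-3n}$ the integral is $1+O(2^{-2n})$. So

$$|\rho_2-f|\le C\,2^{-n}\langle\mathbf x\rangle^{-6}\qquad\text{if }|t|\le2^{-3n}\text{ or }f(\mathbf x)=0 .\tag{11}$$

**The sum of the blocks.** Let $\theta_j=R_j^{-3}\theta(\mathbf x/R_j)$, with $\theta^\flat$ in place of $\theta$ for $j=0$. Let $\mathcal T$ be the set of points such that $|t|\le R/8$, and $|t|\le2^{-3n_j}R_j$ for every $j$ with $\theta_{j+1}(\mathbf x)\ne\theta_j(\mathbf x)$. It contains the slice $t=0$.

Rescale Eqs. (10) and (11). On $\mathcal T$, the $j$th term of Eq. (6) contributes $m_j(\theta_{j+1}-\theta_j)$ to $\rho_2$, with an error at most $Cm_j2^{-n_j}R_j^{-3}\langle\mathbf x/R_j\rangle^{-6}$. Its own $\rho_1$ is at most $Cm_j^2\kappa_jR_j^{-3}\langle\mathbf x/R_j\rangle^{-6}$. For $\mathbf x\in\mathcal S_i$ we have

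$$(R_i/R_j)^3\langle\mathbf x/R_j\rangle^{-6}\le8^{-|i-j|}.$$

For $j\ge i+3$ we use the second bound in Eq. (10) instead. It replaces $m_j^2\kappa_j$ by $m_j^2R_j2^{-2n_j}$, which is at most $K^2M_j2^{-n_j}$.

Now $\rho_2$ is real-linear in $b$, and $\sqrt{\rho_1}$ is a seminorm in $b$. The triangle and Cauchy–Schwarz inequalities therefore give, on the part of $\mathcal T$ over $\mathcal S_i$,

$$R_i^3\Big(\rho_1+\Big|\rho_2+\sum_j(m_j-m_{j-1})\theta_j\Big|\Big)\le C_1K^2\,\Xi_i .\tag{12}$$

Here $m_{-1}=0$, the constant $C_1$ is absolute, and

$$\Xi_i=\sum_{j\le i+2}2^{-|i-j|}M_j^2\kappa_j+\sum_j2^{-|i-j|}M_j2^{-n_j}.$$

By Eq. (7), $\Xi_0+\dots+\Xi_i\le6c_*M_i$.

Choose $c_0\in(0,1]$ such that $R_i^3\theta_i\ge c_0$ on $\mathcal S_i$ for all $i$. Set $K=3/c_0$, take $c_*$ small enough that also $6c_*C_1K^2\le1$, and define

$$m_i-m_{i-1}=(2D_i+C_1K^2\Xi_i)/c_0 .$$

Summing shows that $m_i\le KM_i$, as was assumed. Equation (12) gives $R_i^3(\rho_1+\rho_2)\le-2D_i$. Since $N^2\ge\frac12$, we conclude that **the conditions (7) imply**

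$$\rho\le-D\quad\text{throughout }\mathcal T .\tag{13}$$

Finally, Plancherel's theorem gives $\langle H\rangle=N^2\int\rho_1(0,\mathbf x)\,d^3x$ for each partial sum. Our bounds on $\rho_1$ hold uniformly for the partial sums, so Fatou's lemma yields

$$\langle H\rangle\le C\sum_j\big(M_j^2\kappa_j+M_j2^{-n_j}\big).\tag{14}$$

## III. A Bound on the Duration of Negative Energy

Now consider an arbitrary Hadamard state. Suppose that $\rho\le-D$ throughout $U_\tau$, where $D\ge0$ is measurable. We will show that there is an absolute constant $C_0$ such that

$$M(R)\int_{96R}^\infty\frac{ds}{L(s)}\le C_0\qquad\text{whenever }R\ge C_0\tau(0)\text{ and }RM(R)\ge C_0 .\tag{15}$$

Only the positivity of the state, the field equation and the smoothness of $W$ are used. No constant in this section depends on the state, on $\tau$ or on $D$.

### A. Local Energies

For a constant vector $v\in\mathbb R^4$ of unit Euclidean length, let $Z=v^\mu\partial_\mu\varphi$, and let $S(v)$ be the renormalized expectation value of $Z^2$. Every component of the stress tensor is a linear combination of such quantities. If $P_a$ is the energy flux, then $\rho$, $\rho\pm P_a$ and $2\rho-S(v)$ are such combinations with nonnegative coefficients.

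Represent the state by a vector $\Psi$. For real $g\in C_0^\infty(\mathbb R^4)$, put

$$X_g(k)=Z(ge^{ikx})\Psi,\qquad k=(\alpha,\mathbf q),\quad kx=\alpha t-\mathbf q\cdot\mathbf x .$$

A superscript $0$ denotes the same object in the vacuum, and $dk$ stands for $d^4k/(2\pi)^4$. The kernel

$$\widehat W(k,k')=\langle X_g(k),X_g(k')\rangle-\langle X_g^0(k),X_g^0(k')\rangle$$

is a Schwartz function. Since $W$ is symmetric, $\widehat W(k,k')=\widehat W(-k',-k)$. The norms of $X_g$ and $X_g^0$ grow at most polynomially, and decrease rapidly for $\alpha\ge0$.

Fourier inversion, as in Fewster's argument [5], gives

$$\int g^2S(v)\,d^4x=2\int_{\alpha>0}dk\,\big(\|X_g\|^2-\|X_g^0\|^2\big)\ \ge\ -C\int|\partial_t^2g|^2\,d^4x .\tag{16}$$

The last step drops $\|X_g\|^2$ and inserts the mode expansion of the vacuum term.

We use the Fefferman–Phong lemma [15]: a nonnegative $C^{3,1}$ function of compact support on $\mathbb R^d$ is a finite sum of squares of $C^{1,1}$ functions. Applying Eq. (16) to mollifications of these functions gives

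$$\int G\,S(v)\,d^4x\ge-C(G)\qquad\text{for every }G\in C_0^\infty(\mathbb R^4)\text{ with }G\ge0 .\tag{17}$$

In particular, $G_1\le G_2$ implies $\int G_1\rho\le\int G_2\rho+C(G_2-G_1)$.

Fix one smooth $G$ with $0\le G\le1$, equal to one for $|t|,|\mathbf x|\le1$ and supported in $|t|,|\mathbf x|\le2$. For the spatial ball $B=B(\mathbf y,\ell)$, define the local energy

$$E(B)=\frac1\ell\Big[\int G\Big(\frac t\ell,\frac{\mathbf x-\mathbf y}\ell\Big)\rho\,d^4x+C_2\Big].$$

By Eq. (17) and scale invariance, we can choose $C_2>0$ so that $\ell E(B)\ge1$ for all balls and all states.

Fix also an even, nonnegative $\gamma\in C_0^\infty(-1,1)$ of unit integral. Write

$$\gamma_\sigma(t)=\sigma^{-1}\gamma(t/\sigma),\qquad \rho[F,\sigma]=\int F(\mathbf x)\gamma_\sigma(t)\,\rho\,d^4x .$$

Our first estimate expresses causal propagation. Let $F\in C_0^\infty(\mathbb R^3)$ be nonnegative, with $F\ge1$ on $B(\mathbf y,30\ell)$, and let $0<\varepsilon\le1$. Then

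$$E(B)\le C\,\rho[F,\varepsilon\ell]+C_{\varepsilon,F}/\ell .\tag{18}$$

Here $C$ is absolute, and $C_{\varepsilon,F}$ depends on $F$ only through the rescaled function $F(\mathbf y+\ell\,\cdot)$.

To prove this, take $\mathbf y=0$ and $\ell=1$. Let $\Gamma(t)=\int_{-\infty}^t\gamma_\varepsilon$ and $s=t+\langle\mathbf x\rangle/6$. Choose a smooth nonincreasing function $h(s)$ with $h=0$ for $s\ge4$ and $-h'\ge1$ on $[-2,3]$. Testing $\partial_t\rho+\partial_aP_a=0$ against the compactly supported function $\Gamma(t)h(s)$ gives

$$\int\gamma_\varepsilon h\,\rho=\int\Gamma|h'|\,(\rho+P_a\partial_as).$$

We have

$$\tfrac12\rho+P_a\partial_as=\sum_{a,\pm}\big(\tfrac1{12}\pm\tfrac12\partial_as\big)(\rho\pm P_a),$$

and all the coefficients on the right are nonnegative. So Eq. (17) gives $\int\gamma_\varepsilon h\rho\ge\frac12\int\Gamma|h'|\rho-C_\varepsilon$.

Add the same inequality with $t$ replaced by $-t$ in the weights. Since $\Gamma(t)+\Gamma(-t)=1$, the total weight on the right is at least $G/2$. The total weight on the left is at most $2h(-1)\gamma_\varepsilon F$. Another use of Eq. (17) proves Eq. (18).

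### B. Changing the Sampling Time

Let $F\in C_0^\infty(\mathbb R^3)$. Let $\mathcal B$ be a finite family of balls of radius $\ell$, such that the concentric open balls of radius $\ell/2$ cover the support of $\nabla F$. We claim that for $0<\sigma\le\sigma'\le\varepsilon\ell$ and $\varepsilon\le\frac12$,

$$\big|\rho[F,\sigma]-\rho[F,\sigma']\big|\le C\sum_{B\in\mathcal B}\bigg[\varepsilon E(B)+\sqrt{\frac{E(B)}\ell\ln\frac\ell\sigma}\ \bigg].\tag{19}$$

The constant depends only on the configuration $(F,\mathcal B)$, up to translation and dilation.

Take $\ell=1$, and let $\zeta$ be the convolution of $|t|/2$ with $\gamma_\sigma-\gamma_{\sigma'}$. Then $\zeta''=\gamma_\sigma-\gamma_{\sigma'}$, and $\zeta$ is supported in $|t|\le\varepsilon$. Also

$$|\zeta|\le\varepsilon,\qquad|\hat\zeta(\alpha)|\le C\langle\alpha\rangle^{-2}\langle\sigma\alpha\rangle^{-1}.\tag{20}$$

Conservation gives $\partial_t^2\rho=\partial_a\partial_bT_{ab}$. So the difference in Eq. (19) equals $\int\zeta\,(\partial_a\partial_bF)\,T_{ab}$. After a partition of unity, it suffices to bound

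$$I=\int V\,S(v)\,d^4x,\qquad V=\zeta(t)F_1(\mathbf x),$$

where $F_1$ is a fixed real smooth function supported in $|\mathbf x|\le\frac12$. Write $E=E(B(0,1))\ge1$.

**Concentration near the light cone.** Choose $g$ equal to one for $|t|,|\mathbf x|\le\frac12$ and supported where $G=1$. Let $g_1$ be any of $g$, $\partial_\mu g$ and $\Box g$. Equations (16) and (17) give

$$\int_{\alpha>0}dk\,\|X_{g_1}\|^2\le\int g_1^2\rho+C\le CE .$$

The field equation implies $\Box(gZ)=2\partial^\nu((\partial_\nu g)Z)-(\Box g)Z$. Hence, for $\alpha>0$,

$$\big|\alpha-|\mathbf q|\big|\,(\alpha+|\mathbf q|)\,\|X_g\|\le C(\alpha+|\mathbf q|)\sum_\nu\|X_{\partial_\nu g}\|+\|X_{\Box g}\| .$$

Write $X=X_g$ and $\mu(k)=\langle\alpha-|\mathbf q|\rangle$. The weight $\mu$ is bounded where $\alpha+|\mathbf q|\le1$, and elsewhere we may divide by $\alpha+|\mathbf q|$. Thus

$$\int_{\alpha>0}dk\,\mu^2\|X\|^2\le CE .\tag{21}$$

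**Splitting by the sign of the frequency.** With $\hat V(k)=\int Ve^{ikx}d^4x$, we have

$$I=\int dk\,dk'\,\hat V(k-k')\,\widehat W(k,k').$$

Split this according to the signs of $\alpha$ and $\alpha'$. The symmetry and hermiticity of $\widehat W$ give $I=2I_{++}+2\,\mathrm{Re}\,I_{-+}$.

Let $X^+(x)=\int_{\alpha>0}dk\,e^{-ikx}X(k)$. Then $I_{++}$ is $\int V\|X^+\|^2d^4x$ minus its vacuum value. By Plancherel's theorem, $|I_{++}|\le C\varepsilon E$.

The term $I_{-+}$ is $\int_{\alpha'>0}dk'\,\langle Y(k'),X(k')\rangle$ minus its vacuum value, where

$$Y(k')=\int_{\alpha<0}dk\,\hat V(k'-k)X(k).$$

Using $\widehat W(k_1,k_2)=\widehat W(-k_2,-k_1)$, we find

$$\|Y\|^2-\|Y^0\|^2=\|\tilde Y\|^2-\|\tilde Y^0\|^2,\qquad \tilde Y(k')=\int_{\alpha>0}dk\,\hat V(-k'-k)X(k).$$

The function $\tilde Y$ is a Fourier transform of $VX^+$, so $\int dk'\,\|\tilde Y\|^2\le C\varepsilon^2E$.

**The vacuum term.** Since $gV=V$, the vector $Y^0(k')$ equals $Z(Ve^{ik'x})|0\rangle$ minus a Fourier transform of $VX^{0+}$. The latter has bounded $L^2$ norm. For the former,

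$$\big\|Z(Ve^{ik'x})|0\rangle\big\|^2\le C\int d^3p\,|\mathbf p|\,|\hat\zeta(\alpha'+|\mathbf p|)|^2\,|\hat F_1(\mathbf q'+\mathbf p)|^2 .$$

Use Eq. (20), then $\int d\alpha'\,\mu^{-2}\le\pi$, and then integrate over $\mathbf q'$. This gives

$$\int_{\alpha'>0}dk'\,\mu^{-2}\|Y^0\|^2\le C+C\int d^3p\,\frac{|\mathbf p|}{\langle\mathbf p\rangle^4\langle\sigma\mathbf p\rangle^2}\le C\ln\frac1\sigma .$$

Consequently $\int_{\alpha'>0}dk'\,\mu^{-2}\|Y\|^2\le C(\varepsilon^2E+\ln(1/\sigma))$. By Eq. (21) and the Cauchy–Schwarz inequality,

$$\Big|\int_{\alpha'>0}dk'\,\langle Y,X\rangle\Big|\le C\Big(\varepsilon E+\sqrt{E\ln(1/\sigma)}\Big).$$

The vacuum value obeys the same bound with $E=C_2$. This proves Eq. (19).

### C. Summing over Shells

We now use the hypothesis on $\rho$. The first step is the bound

$$\ell E(B(\mathbf y,\ell))\le CL(r)\qquad\text{if }|\mathbf y|+100\ell\le r .\tag{22}$$

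It follows from an absorption argument of the kind used in Ref. [16]. Let $\Theta$ be the supremum of the left side over all such balls. It is finite because $\rho$ is continuous.

For one such ball, let $F$ be a rescaled copy of a fixed nonnegative function, equal to one on $B(\mathbf y,30\ell)$ and supported in $B(\mathbf y,40\ell)$. Use Eq. (19) with a fixed number of balls of radius $\ell/2$ centered in $B(\mathbf y,40\ell)$. These balls also enter the supremum.

Take $\sigma'=\varepsilon\ell/2$ and $\sigma=\min(\sigma',\tau(r))$. Then $\rho[F,\sigma]\le0$ and $\ln(\ell/2\sigma)\le\ln(1/\varepsilon)+L(r)$. Equations (18) and (19) give

$$\Theta\le C\varepsilon\Theta+C_\varepsilon\sqrt{\Theta L(r)}+C_\varepsilon .$$

Choosing $C\varepsilon\le\frac12$ proves Eq. (22).

Next put $R_j=2^jR$ and $F_j(\mathbf x)=F(\mathbf x/R_j)$. Here $F$ is smooth, radial and nonincreasing, equal to one for $|\mathbf x|\le1$ and zero for $|\mathbf x|\ge2$. Let $\mathcal B_j$ be dilates of one finite family of balls, with radius $R_j/100$ and centers in the shell $R_j\le|\mathbf x|\le2R_j$, whose half-size balls cover that shell. For a new parameter $\varepsilon\le10^{-3}$, define

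$$E_j=\sum_{B\in\mathcal B_j}E(B),\qquad y_j=\rho[F_j,\varepsilon R_j].$$

Set $F_j$, $E_j$ and $y_j$ equal to zero for $j<0$.

Apply Eq. (18) to each ball of $\mathcal B_j$, with the weight $F_{j+2}-F_{j-2}$ and sampling time $\varepsilon R_j$. Then use Eq. (19) to change the sampling times of the two terms to $\varepsilon R_{j\pm2}$. Bounding the square roots by the arithmetic–geometric mean inequality gives

$$E_j\le C(y_{j+2}-y_{j-2})+C\varepsilon(E_{j+2}+E_{j-2})+C_\varepsilon/R_j .$$

Fix $\varepsilon$ so that $C\varepsilon\le\frac14$, and sum over $0\le j\le J$, where $J\ge3$. Since $y_0,y_1\ge-C/R$ by Eq. (17),

$$\sum_{j\le J}E_j\le C\sum_{i=J-1}^{J+2}y_i+E_{J+1}+E_{J+2}+\frac CR .\tag{23}$$

If $R\ge\tau(0)/\varepsilon$, we may apply Eq. (19) to $y_i$ with $\sigma=\tau(2R_i)$. For this $\sigma$, the hypothesis gives $\rho[F_i,\sigma]\le-M(R)$. Hence

$$y_i\le-M(R)+CE_i+C\sqrt{E_iL(2R_i)/R_i}\,.\tag{24}$$

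Define

$$\Sigma_J=M(R)+\sum_{j\le J}E_j,\qquad\Delta_J=\Sigma_{J+2}-\Sigma_{J-2},\qquad\Lambda_J=\frac{L(12R_J)}{R_J}.$$

Equation (22), with $r=3R_i$ for $J-1\le i\le J+2$, gives $\Delta_J\le C\Lambda_J$. If $RM(R)$ exceeds a suitable absolute constant, Eqs. (23) and (24) now give

$$\Sigma_J\le C\sqrt{\Delta_J\Lambda_J}\le C\Lambda_J .$$

It follows that

$$\frac1{\Sigma_{J-2}}-\frac1{\Sigma_{J+2}}\ge\frac{\Delta_J}{\Sigma_J(\Sigma_J+\Delta_J)}\ge\min\Big(\frac{\Delta_J}{2\Sigma_J^2},\frac1{2\Sigma_J}\Big)\ge\frac c{\Lambda_J}\ge\frac c{12}\int_{12R_J}^{24R_J}\frac{ds}{L(s)} .$$

The last step uses the fact that $L$ is increasing. Summed over $J\ge3$, the left side is at most $4/M(R)$. This proves Eq. (15).

## IV. Implications and Discussion

The first conclusion is statement (A). We may assume that $D>0$. Take $R=1$, and choose the $n_j$ so large that $\sum_j(M_j^2\kappa_j+M_j2^{-n_j/2})$ is as small as we please. Then Eq. (7) holds, Eq. (13) gives the bound on the whole slice $t=0$, and Eq. (14) gives $\langle H\rangle<\delta$.

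For statement (B), note that a regular $D$ has $M(2r)\le CM(r)$ for $r\ge2$. The necessity of Eq. (2) therefore follows from Eq. (15), applied to $\epsilon D$.

Conversely, assume Eq. (2). Since $L$ is increasing and $\int^\infty ds/L$ converges, $L(r)\ge cr$ for large $r$. For large $R$, put

$$n_j=\Big\lfloor\tfrac13\log_2(R_j/\tau_j)\Big\rfloor,\qquad\tau_0=\tau(0),\qquad\tau_j=\tau(R_j/2)\quad(j\ge1).$$

Then $U_\tau\subset\mathcal T$, because $\theta_{j+1}-\theta_j$ vanishes for $|\mathbf x|\le R_j/2$ when $j\ge1$.

We have $n_j\ge cL(R_j/2)\ge c'R_j$ for $j\ge1$, and $n_0\to\infty$ as $R\to\infty$. Regularity gives $M_{j+1}\le(1+8a)M_j$. So the second condition in Eq. (7) holds for large $R$, and we fix such an $R$.

Let $\mathcal K_j=\sum_{i\ge j}\kappa_i$. For $j\ge1$ we have $\mathcal K_j\le C\int_{R_j/4}^\infty ds/L$. Regularity gives $M_j\le C_RM(R_j/4)$. By Eq. (2), there is a constant $C_3$ with $M_j\mathcal K_j\le C_3$ for all $j$. Summation by parts, with $M_{-1}=0$, now yields

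$$\sum_{j\le i+2}M_j^2\kappa_j\le\sum_{j\le i+2}(M_j^2-M_{j-1}^2)\mathcal K_j\le2C_3M_{i+2}\le2C_3(1+8a)^2M_i .$$

Replacing $D$ by $\epsilon D$ leaves the second condition in Eq. (7) unchanged, and makes the first hold for small $\epsilon$. Equation (13) then proves sufficiency.

The two special cases in (B) follow at once.

- If $\int^\infty dr/L$ converges, take $D=\langle\mathbf x\rangle^{-4}$. Equation (14) shows that the resulting state even has finite mean energy. Conversely, if $\rho<0$ on $U_\tau$, apply Eq. (15) with $D(\mathbf x)=-\max_{|t|\le\tau(|\mathbf x|)}\rho(t,\mathbf x)$.
- For $D=1$, the monotonicity of $L$ makes Eq. (2) equivalent to $L(r)\ge cr^4$ at large $r$.

For example, if $\tau(r)=\exp[-r(\ln r)^p]$ at large $r$, the density can be negative throughout $U_\tau$ exactly when $p>1$. It can never be negative throughout a slab $|t|\le t_0$, however thin. A density below $-\rho_0$ throughout $U_\tau$ requires $L(r)\ge c\rho_0r^4$ at large $r$, with an absolute constant $c$. This is far stronger than the position-independent time limit $\rho_0^{-1/4}$ from Eq. (1).

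Statement (A) contains the result of Ref. [9], and extends it to every nonnegative sampling function, including the constant one. If $D$ is a multiple of $\langle\mathbf x\rangle^{-4}$, the $m_j$ are bounded and Eq. (12) shows that $\int\rho(0,\mathbf x)\,d^3x$ converges absolutely. This integral can be arbitrarily negative while $\langle H\rangle$ is positive and arbitrarily small.

There is no conflict with the positivity of $H$. The mean energy is the integral of $N^2\rho_1$ alone. The term $\rho_2$ integrates to zero for each block, but each block passes its positive part on to the next shell, and in the infinite sum a surface term survives at infinity. Integrals of densities are known to converge to the corresponding charges only in a restricted sense [17]. Here the identification fails for a single Hadamard vector of finite energy.

A heuristic argument, not needed for the proofs, explains the form of Eq. (2). Carrying an energy $m(r)$ outward across a shell of thickness $dr$ creates positive energy of order $m^2dr/L(r)$, where $L$ counts the octaves available below the frequency $1/\tau$. That energy must be carried outward as well, so $m'\sim r^2D+m^2/L$. Equation (2) has the form of Hille's non-oscillation criterion for this Riccati equation, and of Muckenhoupt's condition for the associated Hardy inequality [18].

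In summary, the energy density of this field can be arbitrarily negative over all of space at one instant, and Eq. (2) decides how long it can remain so. We have not found the optimal constants, such as the largest admissible $\epsilon$ in (B). Other fields, and regions that are not spherically symmetric, remain to be treated.
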